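\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Na}{Na}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\KN}{KN}
\DeclareMathOperator{\Max}{Max}
\newcommand{\co}{\boldsymbol{c}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the structure theorem for Kronecker--Nagata rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\star$ be a semistar operation on an integral domain $D$. Fontana and Loper introduced a ring of rational functions $\KN(D,\star)$ lying between the Nagata ring and the Kronecker function ring of $\star$, and they described its elements and its localizations. We derive their theorem from the Dedekind--Mertens formula and the construction of one explicit unit. One clause of the original statement fails for some nonmaximal prime ideals. We give a counterexample and determine exactly the primes for which that clause holds; they include all the maximal ideals.
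\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an integral domain, $K$ its quotient field and $X$ an indeterminate. For $f\in K[X]$, write $\co(f)$ for the $D$--module spanned by the coefficients of $f$. The Nagata ring $D(X)$ and Krull's Kronecker function rings can each be described in two ways: by a condition on the contents of a numerator and a denominator, or as an intersection of rings $L(X)$ with $L$ quasilocal (cf. \cite{Kr}, \cite[Section 6]{N} and \cite[Sections 32 and 33]{G}).

Fontana and Loper \cite{FL} extended both descriptions to an arbitrary semistar operation $\star$. The first gives a ring $\KN_{\co}(D,\star)$, whose denominators are the polynomials with cancellable content. The second gives a ring $\KN(D,\star)$, an intersection over the so-called $\star$--monolocalities of $D$. Their main result \cite[Theorem 5.11]{FL} says that the two rings are equal, and that localizing at the maximal ideals produces the Nagata rings of the minimal $\star$--monolocalities. We know of no other proof of it. Related intersections of Nagata rings have since been studied by Guerrieri and Loper \cite{GL} and, for projective models, by Iplik\c{c}i Arodirik \cite{Ar}.

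Our proof rests on three observations about $R:=\KN_{\co}(D,\star)$.
\begin{itemize}
\item $R$ is a directed union of $D[X]$--modules, one for each denominator.
\item For each prime $\p$, the ring $R_\p$ is a localization of $(R_\p\cap K)[X]$.
\item A maximal ideal containing $f/g$ contains $b/g$ for every coefficient $b$ of $f$, because $1-rb/g+X^nf/g$ is a unit for $r\in R$ and $n$ large.
\end{itemize}
The last two replace the longest part of the original argument, which introduces an auxiliary prime ideal and compares two representations of each of its elements. The preliminary theory of $\star$--overrings and of a.b. ideals is not needed.

Several ingredients are borrowed. Lemma \ref{gauss} is Krull's version of Gauss' Lemma, in the form used in \cite{FL}. Parts (3) and (4) of the theorem, and the passage from (5) and (6) to (7), follow \cite{FL}. Adding contents by means of a high power of $X$ is the classical device for finding the maximal ideals of $D(X)$ \cite[Proposition 33.1]{G}. Condition (iii) of Theorem \ref{main}\,(6) is similar in spirit to the notion of relevant ideal in \cite{Ar}.

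One correction is unavoidable. Part (6) of \cite[Theorem 5.11]{FL} asserts that $R_\p$ is the Nagata ring of $R_\p\cap K$ for \emph{every} prime $\p$. This is false, already for $R=D(X)$ (Example \ref{counter}). The survey \cite[Theorem 20]{FLs} states it only for maximal ideals, and that is the case needed for part (7). We prove the other six parts as stated, and part (6) for exactly those primes for which it is true. All references to \cite{FL} and \cite{FLs} are to the arXiv versions.

\section{Background}

Let $\ff(D)$ be the set of nonzero finitely generated $D$--submodules of $K$. A \emph{semistar operation} \cite{OM} is an order-preserving map $E\mapsto E^\star$ on the nonzero $D$--submodules of $K$ such that $E\subseteq E^\star=E^{\star\star}$ and $(xE)^\star=xE^\star$ for $0\ne x\in K$. We put $0^\star:=0$ and
\[
E^{\star_f}:=\bigcup\{F^\star\mid F\subseteq E,\ F\in\ff(D)\}.
\]
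The axioms give $(E^\star F^\star)^\star=(EF)^\star$, which we use without comment.

A module $F\in\ff(D)$ is \emph{$\star$--e.a.b.} if
\[
(FG)^\star\subseteq(FH)^\star\ \Longrightarrow\ G^\star\subseteq H^\star\qquad\text{for all } G,H\in\ff(D).
\]
This property depends only on $F^\star$, and it is preserved by products and by nonzero scalar multiples. It holds when $F$ is \emph{$\star_f$--invertible}, i.e. when $(F(D:F))^{\star_f}=D^\star$, as one sees on multiplying by $(D:F)$. The operation $\star$ is \emph{e.a.b.} if every $F\in\ff(D)$ is $\star$--e.a.b.

With $f,g,h$ ranging over $D[X]$ and $g,h\neq0$, the rings of \cite{FL} are
\begin{align*}
\Na(D,\star)&:=\{f/g\mid \co(f)\subseteq\co(g)^\star,\ \co(g)\text{ is $\star_f$--invertible}\},\\
\KN_{\co}(D,\star)&:=\{f/g\mid \co(f)\subseteq\co(g)^\star,\ \co(g)\text{ is $\star$--e.a.b.}\},\\
\Kr(D,\star)&:=\{f/g\mid \co(fh)\subseteq\co(gh)^\star\text{ for some }h\}.
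\end{align*}

The proof of the theorem quotes two known facts. The second is used only for its very last inclusion.

\begin{itemize}
\item[\bf(A)] (Dedekind--Mertens \cite[Theorem 28.1]{G}.) If $g,h\in K[X]$ are nonzero and $m=\deg h$, then $\co(g)^m\co(gh)=\co(g)^{m+1}\co(h)$.
\item[\bf(B)] (\cite[Section 4]{FL1}, \cite[Proposition 4.1]{FL2}.) There is an e.a.b. semistar operation $\star_a$ with $F^{\star_a}=\bigcup_{H\in\ff(D)}((FH)^\star:H^\star)\supseteq F^\star$ for $F\in\ff(D)$, and $\Kr(D,\star_a)=\Kr(D,\star)$.
\end{itemize}

\section{{\rm e.a.b.}--denominators}

Fix $\star$ and write $R:=\KN_{\co}(D,\star)$. Let $S$ be the set of nonzero $g\in K[X]$ such that $\co(g)$ is $\star$--e.a.b. For $g\in S$ set
\[
W_g:=\{f/g\mid f\in K[X],\ \co(f)\subseteq\co(g)^\star\}.
\]
This is a $D[X]$--module containing $1$. Multiplying $f$ and $g$ by a common denominator of their coefficients shows that $R=\bigcup_{g\in S}W_g$.

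\begin{lemma}\label{gauss}
If $g\in S$ and $h\in K[X]$, then $\co(gh)^\star=(\co(g)\co(h))^\star$. If also $h\in S$, then $gh\in S$ and $W_gW_h\subseteq W_{gh}$. Hence the union $R=\bigcup W_g$ is directed, and $R$ is a ring containing $D[X]$.
\end{lemma}

\begin{proof}
We may assume $h\ne0$. Apply $\star$ to (A) and cancel $\co(g)^m$ to get the formula. If $h\in S$, the formula gives $gh\in S$ and $\co(g)^\star\co(h)^\star\subseteq\co(gh)^\star$, so $W_gW_h\subseteq W_{gh}$. In particular $W_{gh}$ contains $W_g$ and $W_h$. Thus $R$ is closed under sums and products, and $D[X]\subseteq W_1$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{unit}
Let $g\in S$, let $f/g\in W_g$ and let $b$ be a coefficient of $f$. Every maximal ideal $\m$ of $R$ that contains $f/g$ also contains $b/g$.
\end{lemma}

\begin{proof}
Suppose not. Then $1-rb/g\in\m$ for some $r\in R$, say $r=k/h\in W_h$. Take $n>\deg(gh-bk)$ and set
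\[
u:=1-r\,\frac bg+X^n\frac fg=\frac{q}{gh},\qquad\text{where } q:=(gh-bk)+X^nfh .
\]
Then $u\in\m$. Also $u\in W_{gh}$, so $\co(q)\subseteq\co(gh)^\star$. By the choice of $n$, the module $\co(q)$ contains both $\co(gh-bk)$ and $\co(fh)$. By Lemma \ref{gauss},
\[
\co(bk)\subseteq\co(f)\co(h)^\star\subseteq\co(fh)^\star\subseteq\co(q)^\star ,
\]
and so $\co(gh)\subseteq\co(gh-bk)+\co(bk)\subseteq\co(q)^\star$. Therefore $\co(q)^\star=\co(gh)^\star$. It follows that $q\in S$ and $u^{-1}=gh/q\in W_q\subseteq R$, which contradicts $u\in\m$.
\end{proof}

\section{Monolocalities}

Let $L$ be a quasilocal overring of $D$ (possibly $K$) with maximal ideal $N$. Its Nagata ring is $L(X):=L[X]_{N[X]}$, with maximal ideal $N(X):=NL(X)$. The denominators are the polynomials over $L$ having a unit coefficient. Hence $L(X)\cap K=L$, and $L(X)\subseteq L'(X)$ for every quasilocal overring $L'$ of $L$. Moreover
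\begin{equation}\label{nag}
L(X)=\{f/g\mid f,g\in D[X],\ g\neq0,\ \co(g)L\text{ is principal},\ \co(f)\subseteq\co(g)L\}.
\end{equation}
For ``$\subseteq$'' clear the denominators of the coefficients, and for ``$\supseteq$'' divide $f$ and $g$ by a generator of $\co(g)L$.

\begin{definition}[\cite{FL}]
Let $L$ be a quasilocal overring of $D$ such that $JL$ is principal for every $\star$--e.a.b. module $J$. It is a \emph{$\star$--monolocality} if $L^{\star_f}=L$. It is a \emph{strong $\star$--monolocality} if $F^\star\subseteq FL$ for all $F\in\ff(D)$. The intersections of the rings $L(X)$ over these two classes are denoted by $\KN(D,\star)$ and $\KN'(D,\star)$, respectively.
\end{definition}

Two variants of $\KN'(D,\star)$ occur in the theorem. The set $\KN'_{\#}(D,\star)$ consists of the rational functions that belong to the right side of \eqref{nag} for every strong $\star$--monolocality $L$. The set $\KN'_{\co}(D,\star)$ consists of the $f/g$ with $f,g\in D[X]$, $g\ne0$ and $\co(f)\subseteq\co(g)^\star$, such that $\co(g)L$ is principal for every strong $\star$--monolocality $L$.

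\begin{lemma}\label{mono}
If $L$ is a $\star$--monolocality and $J$ is $\star$--e.a.b., then $J^\star\subseteq JL$. Consequently $R\subseteq L(X)$.
\end{lemma}

\begin{proof}
If $JL=aL$, then $a^{-1}J^\star=(a^{-1}J)^\star\subseteq L^{\star_f}=L$. Now use \eqref{nag}.
\end{proof}

\section{The structure of Kronecker--Nagata rings}

The parts below are numbered as in \cite[Theorem 5.11]{FL}.

\begin{theorem}\label{main}
Let $\star$ be a semistar operation on $D$ and let $R=\KN_{\co}(D,\star)$. Let $\p$ be any prime ideal of $R$, and set $L(\p):=R_\p\cap K$ and $P:=\p R_\p\cap L(\p)$.
\begin{enumerate}
\item[\bf(1)] $R$ is an integral domain with quotient field $K(X)$.

\item[\bf(2)] $\Na(D,\star)\subseteq R\subseteq\KN'_{\co}(D,\star)\subseteq\KN'_{\#}(D,\star)=\KN'(D,\star)$.

\item[\bf(3)] If $J=(a_0,\dots,a_n)D$ is $\star$--e.a.b. and $g=\sum a_iX^i$, then $JR=J^\star R=gR$.

\item[\bf(4)] For $J$ and $g$ as in {\rm(3)}, $JR_\p=J^\star R_\p=gR_\p=a_iR_\p$ for some $i$.

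\item[\bf(5)] $L(\p)$ is a $\star$--monolocality of $D$, with maximal ideal $P$.

\item[\bf(6)] $R_\p=L(\p)[X]_Q$, where $Q:=\p R_\p\cap L(\p)[X]$. The following conditions are equivalent, and they hold whenever $\p$ is maximal:
\begin{enumerate}
\item[(i)] $R_\p$ is the Nagata ring $L(\p)(X)$, with maximal ideal $P(X)$;
\item[(ii)] $\p=P(X)\cap R$;
\item[(iii)] if $g\in S$ and $f/g\in\p\cap W_g$, then $b/g\in\p$ for every coefficient $b$ of $f$.
\end{enumerate}

\item[\bf(7)] Every $\star$--monolocality contains a minimal one. The minimal ones are the rings $L(\m)$ with $\m\in\Max(R)$, and
\[
R=\KN(D,\star)=\bigcap\{L(\m)(X)\mid\m\in\Max(R)\}.
\]
Moreover, $\Na(D,\star)\subseteq\KN(D,\star)\subseteq\KN'(D,\star)\subseteq\Kr(D,\star)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(1)} By Lemma \ref{gauss}, $R$ is a ring between $D[X]$ and $K(X)$.

{\bf(2)} The first inclusion holds because $\star_f$--invertible modules are $\star$--e.a.b. The next two follow at once from the two conditions that define a strong $\star$--monolocality. The equality is \eqref{nag}.

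{\bf(3)} We have $J^\star\subseteq gW_g\subseteq gR\subseteq JR\subseteq J^\star R$.

{\bf(4)} The elements $a_i/g$ lie in $R$ and $\sum X^i(a_i/g)=1$. So some $a_i/g$ is a unit of $R_\p$, and (3) gives the rest.

{\bf(5)} Write $L:=L(\p)$. An element of $L\setminus P$ has its inverse in $R_\p\cap K=L$, so $L$ is quasilocal with maximal ideal $P$. By (4), each $g\in S$ has a coefficient $a$ such that
\begin{equation}\label{a}
g/a\text{ is a unit of }R_\p\qquad\text{and}\qquad \co(g)^\star\subseteq aR_\p\cap K=aL .
\end{equation}
In particular $\co(g)L=aL$, so every $\star$--e.a.b. module becomes principal in $L$.

To see that $L^{\star_f}=L$, let $F\in\ff(D)$ with $F\subseteq L$. Choose $s\in R\setminus\p$ with $sF\subseteq R$. By directedness, one module $W_g$ contains both $s$ and $sF$. With $s=h/g$, this gives $\co(h)F\subseteq\co(g)^\star$, and hence $\co(h)F^\star\subseteq\co(g)^\star$. Thus $sF^\star\subseteq W_g$, and $F^\star\subseteq R_\p\cap K=L$.

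{\bf(6)} Clearly $R_\p$ contains and dominates $L[X]_Q$. Let $z=f/g\in W_g$ and take $a$ as in \eqref{a}. Then
\begin{equation}\label{z}
z=\frac{f/a}{g/a},\qquad f/a\in L[X],\qquad g/a\in L[X]\setminus Q .
\end{equation}
So $R\subseteq L[X]_Q$. By domination, the elements of $R\setminus\p$ are units of $L[X]_Q$. Hence $R_\p=L[X]_Q$.

For a coefficient $b$ of $f$, we have $b/g\in\p$ if and only if $b/a\in P$, since $g/a$ is a unit of $R_\p$. Thus (iii) says that $f/a\in P[X]$ in \eqref{z} whenever $z\in\p$.

(iii)$\Rightarrow$(i). By \eqref{z}, $\p R_\p=P[X]R_\p$. Now $P[X]$ is a prime of $L[X]$ contained in $Q$, so contracting from $R_\p=L[X]_Q$ gives $Q=P[X]$.

(i)$\Rightarrow$(ii). Contract the maximal ideal of $R_\p$ to $R$.

(ii)$\Rightarrow$(iii). If $z\in\p$, then $f/a=z\cdot(g/a)\in P(X)\cap L[X]=P[X]$.

Maximal ideals satisfy (iii) by Lemma \ref{unit}.

{\bf(7)} Let $(L,N)$ be any $\star$--monolocality. By Lemma \ref{mono}, $R\subseteq L(X)$. If $\m$ is a maximal ideal of $R$ containing $N(X)\cap R$, then $R_\m\subseteq L(X)$, and so $L(\m)\subseteq L(X)\cap K=L$. On the other hand, if $\m,\m'$ are maximal and $L(\m')\subseteq L(\m)$, then $R_{\m'}\subseteq R_\m$ by (6), which forces $\m=\m'$. Together with (5), this proves the two statements on minimal $\star$--monolocalities. By Lemma \ref{mono}, (5) and (6),
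\[
R\subseteq\KN(D,\star)\subseteq\bigcap_{\m}L(\m)(X)=\bigcap_{\m}R_\m=R .
\]

In view of (2), it only remains to show that $\KN'(D,\star)\subseteq\Kr(D,\star)$. Let $V$ be a $\star_a$--monolocality and let $F\in\ff(D)$. Since $F$ is $\star_a$--e.a.b., $FV$ is principal, and $F^\star\subseteq F^{\star_a}\subseteq FV$ by Lemma \ref{mono}. So $V$ is a strong $\star$--monolocality. Applying the equality just proved to $\star_a$, and then (B), we obtain
\[
\KN'(D,\star)\subseteq\KN(D,\star_a)=\KN_{\co}(D,\star_a)\subseteq\Kr(D,\star_a)=\Kr(D,\star).\qedhere
\]
\end{proof}

\section{Examples}

The two classical rings appear as extreme cases.

\begin{example}\label{ends}
If $\star$ is e.a.b., then Lemma \ref{gauss} allows us to cancel $h$ in the definition of $\Kr(D,\star)$. Hence $\KN(D,\star)=\Kr(D,\star)$.

If $\star$ is the identity operation $d$, then the $d$--e.a.b. modules are the invertible fractional ideals, by a theorem of D.\,D. Anderson and D.\,F. Anderson \cite[Lemma 1 and Theorem 1]{AA}. Hence $\KN(D,d)=\Na(D,d)=D(X)$.
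\end{example}

Finally, we show that conditions (i)--(iii) cannot be asserted for all primes.

\begin{example}\label{counter}
\textsl{A regular local domain $D$ and a prime $\p$ of $R=\KN_{\co}(D,d)$ such that $R_\p\neq L(\p)(X)$ and $\p\neq P(X)\cap R$.}

Let $k$ be a field and let $D:=k[s,t]_{(s,t)}$, with maximal ideal $M$. By Example \ref{ends}, $R=D[X]_{M[X]}$. The polynomial $\pi:=s+tX$ is a prime element of the factorial domain $D[X]$ and lies in $M[X]$. So $\p:=\pi R$ is a nonzero prime of $R$, and $R_\p=D[X]_{(\pi)}$. No nonzero element of $D$ is divisible by $\pi$, so $K\subseteq R_\p$. Therefore $L(\p)=K$ and $P=0$, and
\[
L(\p)(X)=K(X)\neq R_\p,\qquad P(X)\cap R=0\neq\p .
\]

Here $Q=\pi K[X]$, whereas $P[X]=0$. The proof of \cite[Theorem 5.11\,(6)]{FL} takes the equality $Q=P[X]$ for granted. For maximal ideals, it is Lemma \ref{unit} that supplies this equality.
\end{example}

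\end{document}
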